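\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{thm}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cKer}{\mathcal K\text{\it er}}
\newcommand{\cIm}{\mathcal I\text{\it m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bM}{\mathbb M}
\newcommand{\CV}{\mathbb V}
\newcommand{\CW}{\mathbb W}
\newcommand{\fp}{\mathfrak p}
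\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}


\begin{document}

\title[Local bases for kernel and image bundles]{Local bases for kernel and image bundles of elementary abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Friedlander and Pevtsova proved that modules of constant radical or socle rank for an elementary abelian $p$-group determine algebraic vector bundles on Grassmannians. We give a short proof which needs only linear algebra. The sheaves are defined without patching or descent, and one choice of local basis trivializes both the image sheaf of a module and the kernel sheaf of its dual. The same choice of basis shows that, for every power of the radical, maximal radical ranks are independent of the generators chosen for the group algebra.
\end{abstract}

\maketitle

\tableofcontents

Since the work of Dade \cite{Dade} and Carlson \cite{C}, modules for an elementary abelian $p$-group $E$ have been studied through their restrictions to cyclic shifted subgroups. The modules on which all of these act with the same Jordan type were singled out in \cite{CFP08}, and Friedlander and Pevtsova \cite{FP11} attached to them vector bundles on projective space. In \cite{CFP}, Carlson, Friedlander and Pevtsova passed to shifted subgroups of rank $r$, indexed by the $r$-planes in a complement $\CV$ to $\Rad^2(kE)$ in $\Rad(kE)$. Their central result \cite[6.2]{CFP} is that a module of constant $r$-$\Soc^\ell$-rank or constant $r$-$\Rad^\ell$-rank determines a vector bundle, $\cKer^\ell(M)$ or $\cIm^\ell(M)$, on $\Grass(r,\CV)$. The purpose of this paper is to simplify the proof.

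The argument of \cite{CFP} begins by patching sheaves on the standard affine charts. It then computes the fibers of a cokernel, quotes the criterion that a coherent sheaf with constant fiber dimension on a variety is locally free (\cite[4.11]{FP11}, \cite[II, Ex.~5.8]{Har}), and returns to the kernel or the image through an exact sequence. Kernels and images require different maps. The later treatment for restricted Lie algebras \cite[\S\S1--2]{CFP16} defines the sheaves by equivariant descent and repeats the cokernel argument.

We use neither patching nor descent, and neither the cokernel nor the criterion. The tautological subbundle generates a sheaf of ideals in $kE\otimes\cO$. The image sheaves are obtained by multiplying by its powers, and the kernel sheaves are the annihilators of these powers. Near a given point, we take sections of the image sheaf whose values are a basis of the radical and complete them by constant vectors. The resulting basis trivializes the image sheaf, and the dual basis trivializes the kernel sheaf of the dual module. This is the entire proof, for all $r$ and $\ell$.

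The gain is one of economy, and the ingredients have precedents. Completing sections to a basis (Lemma~\ref{basis}) is a form of the classical argument for maps of constant rank. Moving frames are mentioned in \cite{CFP} in connection with the two examples \cite[6.3]{CFP}. Bissinger and Farnsteiner \cite{BF} use the tautological subbundle to attach sheaves on Grassmannians to representations of Kronecker quivers, a setting which corresponds to $\ell=1$, and they note that their point of view can be adapted to elementary abelian groups.

Sections \ref{se:sheaves} and \ref{se:bundles} contain the definitions and the proof of the main theorem, Theorem~\ref{main}. They quote no earlier result, and the rest of the paper is not needed for them. In Section~\ref{se:other} we recover the three other descriptions of the sheaves given in \cite{CFP}: by descent, by Pl\"ucker coordinates, and as homogeneous bundles. Section~\ref{se:indep} concerns the dependence on $\CV$. For $\ell=1$, maximal radical ranks were shown to be independent of $\CV$ in \cite[2.9]{CFP}, by reduction to a theorem of Friedlander, Pevtsova and Suslin \cite{FPS}; the case of higher $\ell$ was left open there. Theorem~\ref{indep} treats every $\ell$, using Lemma~\ref{basis} in place of that theorem.

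The ground field $k$ is algebraically closed of characteristic $p>0$, and $kE$-modules are finite dimensional. Varieties are reduced, and points are closed points. Results of \cite{CFP} are numbered as in the arXiv version.

\section{Radicals, socles and their sheaves}
\label{se:sheaves}

Let $E$ have rank $n$ and let $1\leq r\leq n$. We fix a complement $\CV$ to $\Rad^2(kE)$ in $\Rad(kE)$ with basis $x_1,\ldots,x_n$, so that $kE=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$. We also fix an integer $\ell\geq1$. The structure sheaf of $\Grass(r,\CV)$ is denoted by $\cO$.

\begin{defn}[{\cite[2.1, 3.1]{CFP}}]
For $U\in\Grass(r,\CV)$, let $(U)\subset kE$ be the ideal generated by $U$. For a $kE$-module $M$, set
\[
\Rad^\ell_U(M)=(U)^\ell M,\qquad \Soc^\ell_U(M)=\{v\in M \mid (U)^\ell v=0\}.
\]
One says that $M$ has \emph{constant $r$-$\Rad^\ell$-rank} (respectively, \emph{constant $r$-$\Soc^\ell$-rank}) if the first (respectively, second) space has the same dimension for all $U$.
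\end{defn}

If $X$ is a variety and $N$ is a finite dimensional vector space, we regard $N\otimes\cO_X$ as the sheaf of regular $N$-valued functions. For an $\cO_X$-submodule $\cS\subset N\otimes\cO_X$ and a point $x\in X$, we write
\[
\cS[x]=\{s(x)\mid s \text{ is a section of } \cS \text{ defined near } x\}\subset N
\]
for its \emph{space of values} at $x$. The tautological subbundle $\gamma_r\subset\CV\otimes\cO$ consists of the regular functions $u$ such that $u(U)\in U$ for every $U$ in their domain.

\begin{defn}
\label{sheaves}
Let $\cI\subset kE\otimes\cO$ be the sheaf of ideals generated by $\gamma_r$. We define
\[
\cIm^\ell(M)=\cI^\ell\cdot(M\otimes\cO),
\]
and we let $\cKer^\ell(M)\subset M\otimes\cO$ be the subsheaf annihilated by $\cI^\ell$.
\end{defn}

Let us check that these are the sheaves of \cite{CFP}. For $\Sigma=\{i_1<\cdots<i_r\}\subset\{1,\ldots,n\}$, the standard chart $\cU_\Sigma$ consists of the planes $U$ having a basis $\theta_1(U),\ldots,\theta_r(U)$ whose coordinates indexed by $\Sigma$ form the identity matrix. Thus $\theta_j=\sum_i x_i\otimes Y^\Sigma_{i,j}$, where the $Y^\Sigma_{i,j}$ with $i\notin\Sigma$ are the affine coordinates of the chart. A local section $u=\sum_i x_i\otimes f_i$ of $\gamma_r$ on this chart equals $\sum_j f_{i_j}\theta_j$. Hence the $\theta_j$ generate $\cI$ on $\cU_\Sigma$, and there
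\begin{equation}
\label{local}
\cIm^\ell(M)=\sum_\mu \mu\cdot(M\otimes\cO),\qquad
\cKer^\ell(M)=\bigcap_\mu\Ker\{\mu:M\otimes\cO\to M\otimes\cO\},
\end{equation}
where $\mu$ runs over the monomials of degree $\ell$ in $\theta_1,\ldots,\theta_r$. These are the local formulas which are patched together in \cite[6.1]{CFP}. Evaluating the first at $U$ gives
\begin{equation}
\label{values}
\cIm^\ell(M)[U]=\Rad^\ell_U(M).
\end{equation}

Since $kE$ is commutative, the linear dual $M^\#$ is a $kE$-module under the transposed action, $\langle a\phi,v\rangle=\langle\phi,av\rangle$. An element $v$ is killed by $a$ exactly when it is orthogonal to $aM^\#$, and the same holds for sections. Therefore
\begin{equation}
\label{dual}
\Soc^\ell_U(M)=\Rad^\ell_U(M^\#)^\perp,\qquad \cKer^\ell(M)=\cIm^\ell(M^\#)^\perp.
\end{equation}

\section{Bundles on $\Grass(r,\CV)$}
\label{se:bundles}

The following lemma is our only tool.

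\begin{lemma}
\label{basis}
Let $X$ be a variety, let $N$ be a vector space of dimension $m$, and let $\cS\subset N\otimes\cO_X$ be an $\cO_X$-submodule. Suppose that $\dim\cS[x]$ attains its maximum $d$ at $x_0$. Then on some neighborhood of $x_0$ there is a basis $e_1,\ldots,e_m$ of $N\otimes\cO_X$ such that $e_1,\ldots,e_d$ is a basis of $\cS$.
\end{lemma}

\begin{proof}
Choose sections $e_1,\ldots,e_d$ of $\cS$ near $x_0$ whose values at $x_0$ are a basis of $\cS[x_0]$. Complete these values to a basis of $N$ by constant vectors $e_{d+1},\ldots,e_m$, and restrict to the neighborhood of $x_0$ where $\det(e_1,\ldots,e_m)\neq0$. There the $e_i$ are a basis of $N\otimes\cO_X$. At each point $x$ of this neighborhood, $e_1(x),\ldots,e_d(x)$ are independent vectors in $\cS[x]$, so they span it by the maximality of $d$. Hence, if $\sum f_ie_i$ is a local section of $\cS$, the functions $f_{d+1},\ldots,f_m$ vanish at every point, and so are zero.
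\end{proof}

By a \emph{subbundle} of $M\otimes\cO$ we mean a subsheaf which is locally generated by part of a basis. Its fibers are then its spaces of values. We can now prove \cite[6.2]{CFP}.

\begin{thm}
\label{main}
Let $M$ be a $kE$-module and let $\ell\geq1$.
\begin{enumerate}
\item If $M$ has constant $r$-$\Soc^\ell$-rank, then $\cKer^\ell(M)$ is an algebraic vector bundle on $\Grass(r,\CV)$ of rank $\dim\Soc^\ell_U(M)$.
\item If $M$ has constant $r$-$\Rad^\ell$-rank, then $\cIm^\ell(M)$ is an algebraic vector bundle on $\Grass(r,\CV)$ of rank $\dim\Rad^\ell_U(M)$.
\end{enumerate}
More precisely, each is a subbundle of $M\otimes\cO$, with fiber $\Soc^\ell_U(M)$ or $\Rad^\ell_U(M)$, respectively, at $U$.
\end{thm}

\begin{proof}
In case (2), the spaces of values \eqref{values} all have the same dimension, so Lemma~\ref{basis} applies at every point.

In case (1), $M^\#$ has constant $r$-$\Rad^\ell$-rank by \eqref{dual}. So near any point we have a basis $e_1,\ldots,e_m$ of $M^\#\otimes\cO$ whose first $d$ members are a basis of $\cIm^\ell(M^\#)$. The last $m-d$ members of the dual basis are a basis of $\cIm^\ell(M^\#)^\perp=\cKer^\ell(M)$, and their values at $U$ are a basis of $\Rad^\ell_U(M^\#)^\perp=\Soc^\ell_U(M)$.
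\end{proof}

The local bases give two further facts. The second was obtained for $\GL(\CV)$-equivariant modules in \cite[7.9]{CFP}.

\begin{cor}
\label{sections}
In either case of Theorem~\ref{main}, the sections of the bundle are exactly the regular $M$-valued functions whose value at each $U$ lies in the stated fiber. In case {\rm(1)} there is an exact sequence of vector bundles
\[
0\to\cKer^\ell(M)\to M\otimes\cO\to\cIm^\ell(M^\#)^\vee\to0.
\]
\end{cor}

\begin{proof}
Expand a function in a local basis, part of which generates the subbundle. Its values lie in the fibers exactly when its coefficients on the remaining basis elements vanish. In the sequence, the second map is given by the pairing. It kills $e^*_{d+1},\ldots,e^*_m$ and sends $e_1^*,\ldots,e_d^*$ to a basis.
\end{proof}

\begin{remark}
For an arbitrary $M$, the proof of Theorem~\ref{main} applies at each point where $\dim\Rad^\ell_U(M)$ is maximal, or $\dim\Soc^\ell_U(M)$ is minimal. It shows that these points form an open set on which the corresponding sheaf is a subbundle; compare \cite[2.5]{CFP} and \cite[\S2]{CFP16}.
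\end{remark}

\begin{ex}
For $M=kE/\Rad^2(kE)=k\oplus\CV$, Definition~\ref{sheaves} gives $\cIm^1(M)=\gamma_r$. By \eqref{dual}, $\cKer^1(M^\#)=\cO\oplus\gamma_r^\perp$, where $\gamma_r^\perp\subset\CV^\#\otimes\cO$ is the universal subbundle of rank $n-r$. These are the bundles of \cite[6.3]{CFP}.
\end{ex}

\section{Other constructions of the sheaves}
\label{se:other}

The constructions of \cite{CFP} by descent and by Pl\"ucker coordinates amount to other choices of generators for $\cI$. Neither requires a hypothesis on $M$.

\subsection{Equivariant descent}
Let $\bM^o\subset\CV^{\oplus r}$ be the variety of linearly independent $r$-tuples, and let $\pi:\bM^o\to\Grass(r,\CV)$ send a tuple to its span. The $j$-th projection $\wt\theta_j:\bM^o\to\CV$ is a section of $kE\otimes\cO_{\bM^o}$. The second construction of \cite{CFP} descends along $\pi$ the sheaves in the next proposition, which is thus a restatement of \cite[6.8]{CFP}.

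\begin{prop}
As $\GL_r$-equivariant subsheaves of $M\otimes\cO_{\bM^o}$, the pull-backs $\pi^*\cIm^\ell(M)$ and $\pi^*\cKer^\ell(M)$ are the sum of the images and the intersection of the kernels of the monomials of degree $\ell$ in $\wt\theta_1,\ldots,\wt\theta_r$.
\end{prop}

\begin{proof}
Over $\cU_\Sigma$, the tuples $(\wt\theta_j)$ and $(\theta_j\circ\pi)$ differ by an invertible matrix of regular functions, namely the rows of $(\wt\theta_j)$ indexed by $\Sigma$. They therefore generate the same ideal. The map $\pi$ is locally a projection, hence flat, so $\pi^*$ preserves the images and kernels in \eqref{local}. On both sides the equivariant structure is inherited from $M\otimes\cO_{\bM^o}$.
\end{proof}

\subsection{Pl\"ucker coordinates}
Let $\cA$ be the homogeneous coordinate ring of $\Grass(r,\CV)$, generated by the Pl\"ucker coordinates $\fp_\Sigma$. Following \cite[8.1]{CFP}, for $W\subset\{1,\ldots,n\}$ of cardinality $r-1$ we set
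\[
\vartheta_W=\sum_{i\notin W}(-1)^{\#\{j\in W\mid j<i\}}\,x_i\otimes\fp_{W\cup\{i\}}\ \in\ kE\otimes\cA,
\]
and we let $J$ be the ideal generated by all $\vartheta_W$. For kernels and $\ell=1$, the following is \cite[8.2]{CFP}; the expansion of determinants is the one used there.

\begin{prop}
The sheaves associated to the graded $\cA$-modules $J^\ell(M\otimes\cA)$ and $\{s\in M\otimes\cA\mid J^\ell s=0\}$ are $\cIm^\ell(M)$ and $\cKer^\ell(M)$.
\end{prop}

\begin{proof}
On $\cU_\Sigma$, the coefficient of $x_i$ in $\vartheta_W/\fp_\Sigma$ is the determinant formed by row $i$ of the matrix $Y^\Sigma$, followed by the rows indexed by $W$. Expanding along the first row gives
\[
\vartheta_W/\fp_\Sigma=\sum_{j=1}^r(-1)^{j-1}\Delta_{W,j}\,\theta_j,
\]
where $\Delta_{W,j}$ is the minor of $Y^\Sigma$ with rows $W$ and with column $j$ omitted. For $W=\Sigma\setminus\{i_j\}$ this sum is $\pm\theta_j$. Hence the $\vartheta_W/\fp_\Sigma$ generate $\cI$ on $\cU_\Sigma$. The result follows because inverting $\fp_\Sigma$ and taking degree zero is exact.
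\end{proof}

\subsection{Equivariant modules}
Let $G=\GL(\CV)$, acting on $kE$ by automorphisms. A $kE$-module $M$ is \emph{$G$-equivariant} if it carries a rational action of $G$ with $g(av)=(ga)(gv)$ for $a\in kE$ and $v\in M$. Fix a plane $U_0$ with stabilizer $P$. The map $q:g\mapsto gU_0$ identifies $\Grass(r,\CV)$ with $G/P$. For a rational $P$-module $F$, the sections of the homogeneous bundle $\cL(F)$ over an open set $\cU$ are, by definition, the regular maps $f:q^{-1}(\cU)\to F$ with $f(gh)=h^{-1}f(g)$ for $h\in P$ (see \cite[I.5]{Jan}). We recover \cite[7.6]{CFP}.

\begin{prop}
If $M$ is $G$-equivariant, there are isomorphisms of $G$-equivariant bundles
\[
\cKer^\ell(M)\simeq\cL(\Soc^\ell_{U_0}(M)),\qquad \cIm^\ell(M)\simeq\cL(\Rad^\ell_{U_0}(M)).
\]
\end{prop}

\begin{proof}
Let $F_U$ denote $\Soc^\ell_U(M)$ or $\Rad^\ell_U(M)$. Then $F_{gU}=gF_U$, so $\dim F_U$ is constant. By Corollary~\ref{sections}, the sections of our bundle are the regular functions $s$ with $s(U)\in F_U$. Send $s$ to the section $f(g)=g^{-1}s(gU_0)$ of $\cL(F_{U_0})$. Conversely, given $f$, the regular function $g\mapsto gf(g)$ is invariant under right translation by $P$, so it comes from a unique regular function $s$ on $\cU$, and $s(U)\in F_U$. These maps are mutually inverse and $\cO$-linear, and they commute with $G$.
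\end{proof}

\section{Independence of the choice of $\CV$}
\label{se:indep}

We now show that the hypotheses of Theorem~\ref{main}, and the ranks of the resulting bundles, depend only on $M$, $r$ and $\ell$. For an arbitrary tuple $\ul u=(u_1,\ldots,u_r)$ of elements of $\Rad(kE)$, put
\[
\rho(\ul u)=\dim\,(u_1,\ldots,u_r)^\ell M.
\]
Let $d$ be the maximum of $\rho$, and let $\Omega\subset\Rad(kE)^{\oplus r}$ be the set on which it is attained. Since $\rho$ is the rank of a matrix with polynomial entries, $\Omega$ is a nonempty open set.

For $r=1$, the next proposition is contained in \cite[\S1]{FPS} and \cite[3.2]{FP10}. The idea of controlling a perturbation $u+xy$ by the pencil $u+tx$ comes from \cite{FPS}, and that of changing one generator at a time from \cite[2.9]{CFP}.

\begin{prop}
\label{translate}
The set $\Omega$ is stable under translation by $\Rad^2(kE)^{\oplus r}$.
\end{prop}

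\begin{proof}
Every element of $\Rad^2(kE)$ is a sum of products $xy$ with $x,y\in\Rad(kE)$. By symmetry and iteration, it suffices to show that $\ul u\in\Omega$ implies $(u_1+xy,u_2,\ldots,u_r)\in\Omega$. Consider the $kE[t]$-modules
\[
S=(u_1+tx,u_2,\ldots,u_r)^\ell M[t],\qquad Q=M[t]/S.
\]
For any $z\in kE$, the substitution $t\mapsto z$ gives
\begin{equation}
\label{subst}
Q/(t-z)Q\simeq M/(u_1+zx,u_2,\ldots,u_r)^\ell M.
\end{equation}

View $S$ as a subsheaf of $M\otimes\cO_{\mathbb A^1}$. Its space of values at $c\in k$ has dimension $\rho(u_1+cx,u_2,\ldots,u_r)\leq d$, with equality at $c=0$. By Lemma~\ref{basis}, $Q$ is free near $0$. An element of $Q$ killed by $t$ is therefore also killed by a polynomial with nonzero constant term, and so is zero. Thus $t$ acts injectively on $Q$.

Since $y^p=0$, we have $(t-y)^p=t^p$, so $t-y$ is injective as well. For an injective endomorphism $\varphi$ of $Q$, each quotient $\varphi^iQ/\varphi^{i+1}Q$ is isomorphic to $Q/\varphi Q$. Consequently,
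\[
p\cdot\dim Q/(t-y)Q=\dim Q/t^pQ=p\cdot\dim Q/tQ.
\]
By \eqref{subst} with $z=y$ and $z=0$, this says that $\rho(u_1+xy,u_2,\ldots,u_r)=\rho(\ul u)$.
\end{proof}

Let $\Rad^\ell(r,\CV)_M\subset\Grass(r,\CV)$ be the closed set where $\dim\Rad^\ell_U(M)$ is not maximal. The case $\ell=1$ of the following theorem is \cite[2.9]{CFP}.

\begin{thm}
\label{indep}
Let $\CV$ and $\CW$ be complements to $\Rad^2(kE)$ in $\Rad(kE)$. Let $\psi:\CV\to\CW$ be the isomorphism which is the identity modulo $\Rad^2(kE)$, and let $\Psi$ be the induced isomorphism of Grassmannians. For every $kE$-module $M$ and every $\ell\geq1$:
\begin{enumerate}
\item The maximum of $\dim\Rad^\ell_U(M)$ is the same on $\Grass(r,\CV)$ as on $\Grass(r,\CW)$.
\item The map $\Psi$ restricts to an isomorphism $\Rad^\ell(r,\CV)_M\to\Rad^\ell(r,\CW)_M$.
\item If $U\notin\Rad^\ell(r,\CV)_M$, then $\dim\Rad^\ell_U(M)=\dim\Rad^\ell_{\Psi(U)}(M)$.
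\end{enumerate}
The same holds for socles, with minima in place of maxima.
\end{thm}

\begin{proof}
The tuples which are linearly independent modulo $\Rad^2(kE)$ form a nonempty open subset of the affine space $\Rad(kE)^{\oplus r}$, so one of them lies in $\Omega$. By Proposition~\ref{translate}, its projections to $\CV^{\oplus r}$ and to $\CW^{\oplus r}$ also lie in $\Omega$, and they are bases of $r$-planes. Hence both maxima equal $d$, which proves (1).

It follows that a plane, in either Grassmannian, has maximal rank exactly when its bases lie in $\Omega$. By Proposition~\ref{translate}, a basis of $U\subset\CV$ lies in $\Omega$ if and only if its image under $\psi$ does. This proves (2) and (3). For socles, apply these statements to $M^\#$ and use \eqref{dual}.
\end{proof}

Constant rank means that the locus of nonmaximal (or nonminimal) rank is empty, so we obtain the following.

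\begin{cor}
The properties of constant $r$-$\Rad^\ell$-rank and constant $r$-$\Soc^\ell$-rank are independent of $\CV$ for all $r$ and $\ell$. So are the ranks of the bundles of Theorem~\ref{main}.
\end{cor}

\begin{ex}
Maximality cannot be dropped from Theorem~\ref{indep}(3), as the module of \cite[2.3]{FPS} shows. Let $p>2$, $n=2$, $r=\ell=1$, and $M=kE/(x_1-x_2^2)\simeq k[x_2]/(x_2^p)$. The elements $x_1$ and $x_1-x_2^2$ agree modulo $\Rad^2(kE)$, but they act with ranks $p-2$ and $0$. The maximal rank is $p-1$.
\end{ex}

\end{document}
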